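\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}

\newcommand{\ol}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Bla}{\mathcal{B}la}
\newcommand{\fp}[1]{\mathbf{fp}(#1)}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[$K$-theory of the regular algebra of a quiver]
{Quotient categories and the $K$-theory\\ of the regular algebra of a quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara and Brustenga described the regular algebra $Q(E)$ of a finite quiver
$E$ as a universal localization of the path algebra of the inverse quiver.
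They also showed that its higher $K$-theory is the direct sum of the
$K$-theory of the Leavitt path algebra $L(E)$ and the shifted $K$-theory of
the finitely generated Blanchfield modules. We give a short proof of both
statements. The categories of finitely presented modules over $L(E)$ and
$Q(E)$ are Serre quotients of one abelian category, and the splitting comes
from the functor that replaces all the arrows of a representation by zero.
The decomposition then follows from Quillen's four basic theorems.
\end{abstract}

\maketitle

\section{Introduction}

The algebras $L(1,n)$ of Leavitt \cite{Leavitt} are obtained from a free
algebra by making the row of its $n$ generators invertible. Inverting in
addition every square matrix with invertible constant term produces a von
Neumann regular ring \cite{AGP}, whose $K_1$ was found by Ara \cite{Ara04}.
Both constructions extend to quivers. The first gives the Leavitt path
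algebra \cite{AA,AMP}, and the second the regular algebra \cite{AB07}. In
\cite[Theorem 7.5]{AB}, Ara and Brustenga determined all the higher
$K$-groups of the regular algebra. The aim of this note is to give a simpler
proof of their theorem.

We first fix the notation. Modules are left modules unless we say otherwise.
Let $k$ be a field and $E=(E^0,E^1,r,s)$ a finite quiver. Let $P=P(E)$ be its
path algebra, with vertex idempotents $p_i$ and $e=p_{s(e)}ep_{r(e)}$. Let
$R=P(\ol E)$ be the path algebra of the inverse quiver, with arrows
$\ol e=p_{r(e)}\ol e p_{s(e)}$. For a path $\gamma=e_1\cdots e_n$ we write
$|\gamma|=n$ and $\ol\gamma=\ol e_n\cdots\ol e_1$. Put $A=\bigoplus_i kp_i$,
and let $\epsilon\colon P\to A$ be the augmentation, which kills the arrows.
We write $E^0_+$ for the set of vertices that emit an arrow; the other
vertices are the \emph{sinks}.

The \emph{Leavitt path algebra} $L=L(E)$ is generated by $P$ and $R$, with
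their copies of $A$ identified, subject to
\begin{equation}\label{CK}
\ol e f=\delta_{e,f}\,p_{r(e)}\quad(e,f\in E^1),\qquad
p_i=\sum_{s(e)=i}e\ol e\quad(i\in E^0_+).
\end{equation}
It is spanned by the products $\alpha\ol\beta$, with $\alpha,\beta$ paths in
$E$. The relations \eqref{CK} say precisely that $x\mapsto(xe)_e$ is inverse
to the map induced by
\[
\nu_i\colon\bigoplus_{s(e)=i}Rp_{r(e)}\longrightarrow Rp_i,\qquad
(x_e)\longmapsto\sum x_e\ol e .
\]
Thus $L$ is the universal localization of $R$ at the maps $\nu_i$,
$i\in E^0_+$. The \emph{regular algebra} is the universal localization
$Q=Q(E)=L\Sigma^{-1}$, where $\Sigma$ consists of the square matrices
$\sigma$ over $P$ for which $\epsilon(\sigma)$ is invertible.

A $P$-module $M$ is a \emph{Blanchfield module} if $\Tor^P_q(A,M)=0$ for all
$q$. We denote by $\Bla(P)$ the exact category of finitely generated
Blanchfield modules, and by $\mathrm{Bla}_*(P)$ its $K$-groups. The theorem of
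Ara and Brustenga, which is Theorem~\ref{main} below, presents $Q$ as an
explicit universal localization of $R$ and asserts that
\[
K_i(Q)\cong K_i(L)\oplus\mathrm{Bla}_{i-1}(P)\qquad(i\ge1).
\]
The groups $K_i(L)$ are known from \cite{ABC}. In particular, let $1-N_E$ be
the $E^0\times E^0_+$ matrix whose $(j,i)$ entry is $\delta_{i,j}$ minus the
number of arrows from $i$ to $j$. Then, by \cite{ABC},
\begin{equation}\label{K1L}
\begin{split}
K_1(L)\cong{}&\coker\bigl(1-N_E\colon(k^\times)^{E^0_+}\to(k^\times)^{E^0}\bigr)\\
&\oplus\ker\bigl(1-N_E\colon\Z^{E^0_+}\to\Z^{E^0}\bigr).
\end{split}
\end{equation}
As in \cite{AB}, this formula serves only to make the case $i=1$ explicit.

The proof in \cite{AB} is the only earlier one that we know. It builds a
structure theory of finitely presented modules on a weak algorithm for path
algebras, and identifies the torsion modules of the two localizations
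$P\to P\Sigma^{-1}$ and $L\to Q$. It then applies to both the localization
theorem of Neeman and Ranicki \cite{NR,Neeman}, using that a universal
localization of a hereditary ring is hereditary \cite{BD}. The splitting
comes from the isomorphism $K_*(P)\cong K_*(A)$, which is deduced from
Gersten's theorem on free rings \cite{Gersten}.

None of these results is needed here. We regard both $L$ and $Q$ as
localizations of $R$. From this side each is obtained by killing a Serre
subcategory of finite-dimensional modules, so Quillen's localization theorem
for abelian categories applies. The splitting follows from the exact functor
$V\mapsto V_0$ that makes all arrows act as zero, together with d\'evissage
and additivity. We do not recover the structure theory of \cite{AB}, which is
of independent interest.

Several ingredients have earlier sources. Localization of a free algebra at
its finite-dimensional modules is due to Rosenmann and Rosset \cite{RR}; see
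also \cite{AGP} and \cite[Remark 4.3]{AB}. The description of $L$ as a flat
localization, and of its modules as a quotient category, appears in
\cite[Sections 4 and 6]{AB} and, with other proofs, in \cite{AS,KO}.
Proposition~\ref{quot} is a form of the classical theory of perfect
localization \cite[Chapter XI]{Stenstrom}; see \cite{Schofield} for general
localizations of hereditary rings. The endomorphism $u_V$ and the
finite-dimensional generating submodules used below come from
\cite[Section 7]{AB}, which follows Farber and Vogel \cite{FV}. Blanchfield
modules over free group rings are described as a quotient category in
\cite{Sheiham,RS}. Finally, splitting off the zero maps is a familiar device
in the $K$-theory of endomorphisms \cite{Grayson}. Our contribution is to
combine these ideas into a direct proof.

Section~2 contains one general fact about hereditary rings. In Section~3 we
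show that it applies to $L$ and $Q$. In Section~4 we identify the Blanchfield
modules and prove the theorem.

\section{Quotient categories over a hereditary ring}

In this section $R$ may be any left hereditary ring. The category $\fp R$ of
finitely presented $R$-modules is then abelian, and each of its objects has a
resolution of length at most one by finitely generated projective modules.

Let $\cC$ be a Serre subcategory of $\fp R$, that is, a full subcategory
closed under subobjects, quotients and extensions. Recall that the quotient
functor $T\colon\fp R\to\fp R/\cC$ is exact, that
\[
\Hom(TX,TY)=\varinjlim\Hom_R(X',Y/Y')\qquad(X/X',\,Y'\in\cC),
\]
and that $T$ is universal among the functors that invert all maps with kernel
and cokernel in $\cC$; see \cite[Chapter II, Section 6 and Appendix]{Weibel}.

Write $\Upsilon_\cC$ for the set of monomorphisms between finitely generated
projective modules with cokernel in $\cC$. These are the projective
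resolutions of the objects of $\cC$. Hence, for an $R$-ring $B$,
\begin{equation}\label{tor}
B\text{ inverts }\Upsilon_\cC\quad\Longleftrightarrow\quad
\Tor_*^R(B,V)=0\text{ for all }V\in\cC .
\end{equation}

\begin{prop}\label{quot}
Suppose that $\cC$ contains no nonzero projective module, and put
$S=R\Upsilon_\cC^{-1}$. Then $\fp S$ is abelian, and the functor
$S\otimes_R-$ is exact on $\fp R$ and induces an equivalence
\[
\fp R/\cC\simeq\fp S .
\]
Every object of $\fp S$ has a resolution of length at most one by finitely
generated projective modules.
\end{prop}

\begin{proof}
Every submodule of $R$ is projective, so no nonzero one lies in $\cC$.
Therefore each morphism $TX\to TR$ has the form
\begin{equation}\label{frac}
T(f)\,T(g)^{-1},
\end{equation}
where $g\colon X'\to X$ is an inclusion with cokernel in $\cC$ and
$f\colon X'\to R$ is a homomorphism. Suppose that this morphism is an
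epimorphism. Then $T$ inverts the inclusion $f(X')\subseteq R$. Moreover
$X'\to f(X')$ splits, because $f(X')$ is projective. So every epimorphism
onto $TR$ splits, and $TR$ is a projective object.

Put $S'=\End(TR)^{\mathrm{op}}$, which is an $R$-ring through $T$. The functor
$H=\Hom(TR,-)$ is exact, and every object of $\fp R/\cC$ is the cokernel of a
map $(TR)^m\to(TR)^n$. It follows that $H$ is an equivalence of $\fp R/\cC$
with $\fp{S'}$. The composite $HT$ is exact and sends $R$ to $S'$, so it is
isomorphic to $S'\otimes_R-$. Applying it to projective resolutions over $R$
gives the required resolutions over $S'$.

It remains to see that $S'$ has the universal property of $S$. It inverts
$\Upsilon_\cC$ because $T$ does. Let $B$ be any $R$-ring that inverts
$\Upsilon_\cC$. By \eqref{tor}, the functor $B\otimes_R-$ inverts all maps
with kernel and cokernel in $\cC$, so it factors through $T$. On
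endomorphisms of $TR$, the resulting additive functor gives a homomorphism of
$R$-rings $S'\to B$. To prove uniqueness, write an element of $S'$ in the
form \eqref{frac}, with $X=R$. As an endomorphism of the module $S'$ it is
$(S'\otimes f)(S'\otimes g)^{-1}$, so any homomorphism of $R$-rings $S'\to B$
must send it to $(B\otimes f)(B\otimes g)^{-1}$.
\end{proof}

\section{Finite-dimensional modules over the path algebra}

We return to $R=P(\ol E)$. Every $R$-module $V$ has the standard projective
resolution
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{e\in E^1}Rp_{r(e)}\otimes_kp_{s(e)}V
\xrightarrow{\ d_V\ }R\otimes_AV\longrightarrow V\longrightarrow0,
\end{equation}
where $d_V(x\otimes v)=x\ol e\otimes v-x\otimes\ol ev$ on the summand indexed
by $e$. To check exactness, grade both projective modules by path length in
$R$. The first term of $d_V$ maps degree $n$ bijectively onto degree $n+1$,
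and the second preserves degree. So $d_V$ is injective and its image is a
complement of $1\otimes V$. In particular, $R$ is left hereditary and its
finite-dimensional modules are finitely presented.

Let $V_0$ be the $R$-module with the same underlying $A$-module as $V$, on
which all the $\ol e$ act as zero. We consider two Serre subcategories
$\cN\subseteq\cF$ of $\fp R$:
\begin{itemize}
\item $\cF$ consists of the finite-dimensional modules $V$ with $p_iV=0$ for
every sink $i$;
\item $\cN$ consists of the modules in $\cF$ whose composition factors are
among the one-dimensional modules $k_i=\coker\nu_i$, $i\in E^0_+$.
\end{itemize}
If $V\in\cF$, then $V_0$ is a direct sum of copies of the $k_i$. Note also
that $d_{k_i}=\nu_i$.

\begin{lem}\label{noproj}
A finite-dimensional $R$-module belongs to $\cF$ if and only if it has no
nonzero projective submodule.
\end{lem}

\begin{proof}
If $i$ is a sink, any nonzero vector of $p_iV$ spans a copy of the projective
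module $Rp_i=kp_i$. Conversely, let $X\ne0$ be a finite-dimensional
projective module, embedded in a free module. Choose $x\in X$ of maximal
degree; we may assume that $x=p_ix$ for some $i$. If $i$ emitted an arrow
$e$, then $\ol ex$ would have larger degree. So $i$ is a sink and
$p_iX\neq0$.
\end{proof}

For a finite-dimensional $R$-module $V$ and a $P$-ring $B$, define a
$B$-linear map, natural in $V$, by
\[
u_V\colon B\otimes_AV\longrightarrow B\otimes_AV,\qquad
u_V(x\otimes v)=x\otimes v-\sum_{f\in E^1}xf\otimes\ol fv .
\]

\begin{lem}\label{factor}
Let $B$ be an $L$-ring and let $V\in\cF$. Then $B\otimes_Rd_{V_0}$ is an
isomorphism, and
\[
B\otimes_Rd_V=u_V\circ(B\otimes_Rd_{V_0}).
\]
\end{lem}

\begin{proof}
The map $d_{V_0}$ is a direct sum of copies of the $\nu_i$, which $L$
inverts. For $x\in Bp_{r(e)}$ and $v\in p_{s(e)}V$, the first relation in
\eqref{CK} gives $u_V(x\ol e\otimes v)=x\ol e\otimes v-x\otimes\ol ev$.
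\end{proof}

The next lemma is an instance of Higman's linearization trick \cite{Higman}.

\begin{lem}\label{linear}
A $P$-ring $B$ inverts $\Sigma$ if and only if $u_V$ is invertible over $B$
for every $V\in\cF$.
\end{lem}

\begin{proof}
Given $V\in\cF$, choose a finite-dimensional $W=W_0$ such that $V\oplus W$ is
free over $A$. Then $u_{V\oplus W}=u_V\oplus1$ is given by a matrix over $P$
whose augmentation is the identity. This proves one implication.

For the converse, we first note that $u_V$ is invertible over $B$ for
\emph{every} finite-dimensional $V$. Indeed, the sum $V'$ of the spaces
$p_iV$ over the sinks $i$ is killed by all the $\ol e$. So $V'$ is a
submodule with $u_{V'}=1$ and $V/V'\in\cF$, and the five lemma applies.

Now let $\sigma\in\Sigma$. After multiplying by $\epsilon(\sigma)^{-1}$ we
may assume that $\epsilon(\sigma)=1$. Suppose that some entry of $\sigma$
contains a term $\lambda\alpha\beta$, with $\lambda\in k^\times$ and
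$\alpha,\beta$ paths of positive length. Take a column $a$ with single
nonzero entry $\lambda\alpha$ and a row $b$ with single nonzero entry
$\beta$, placed so that this term cancels in $\sigma-ab$. We may replace
$\sigma$ by
\[
\begin{pmatrix}1&-a\\0&1\end{pmatrix}
\begin{pmatrix}\sigma&0\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\b&1\end{pmatrix}
=\begin{pmatrix}\sigma-ab&-a\\b&1\end{pmatrix}.
\]
The augmentation is still the identity, and the sum of $|\gamma|-1$ over all
occurrences of nontrivial paths $\gamma$ in the entries has dropped by one.
After finitely many steps we reach $\sigma=1-\sum_eeC_e$, with
$C_e\in M_n(k)$ for some $n$. Let $V$ be the representation of $\ol E$ with
the row space $k^n$ at each vertex, in which $\ol e$ acts by right
multiplication by $C_e$. Then $P\otimes_AV=P^n$, and $u_V$ is right
multiplication by $\sigma$. Hence $\sigma$ is invertible over $B$.
\end{proof}

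\begin{prop}\label{loc}
We have $L=R\Upsilon_\cN^{-1}$ and $Q=R\Upsilon_\cF^{-1}$. Extension of
scalars induces equivalences
\[
\fp R/\cN\simeq\fp L,\qquad\fp R/\cF\simeq\fp Q .
\]
\end{prop}

\begin{proof}
Let $B$ be an $R$-ring. For $\cC=\cN$, the vanishing in \eqref{tor} can be
tested on the composition factors $k_i$. So $B$ inverts $\Upsilon_\cN$ if and
only if it inverts the $\nu_i$. This gives $L=R\Upsilon_\cN^{-1}$.

Since $\Upsilon_\cN\subseteq\Upsilon_\cF$, it remains to show that an
$L$-ring $B$ inverts $\Upsilon_\cF$ exactly when it inverts $\Sigma$. By
\eqref{tor} and \eqref{res}, the first condition means that $B$ inverts $d_V$
for all $V\in\cF$. By Lemmas \ref{factor} and \ref{linear}, this is
equivalent to the second. The two equivalences of categories now follow from
Proposition~\ref{quot}, whose hypothesis holds by Lemma~\ref{noproj}.
\end{proof}

\section{Blanchfield modules and $K$-theory}

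Computing $\Tor$ from the resolution
$0\to\bigoplus_ep_{r(e)}P\to P\to A\to0$ of right $P$-modules, we see that
$M$ is a Blanchfield module if and only if the map
\[
\bigoplus_{e\in E^1}p_{r(e)}M\longrightarrow M,\qquad
(m_e)\longmapsto\sum_e em_e,
\]
is bijective. In that case $p_iM=0$ for every sink $i$, and the components of
the inverse map are operators $\ol e$ satisfying \eqref{CK}. They commute
with every $P$-linear map between Blanchfield modules. Conversely, in an
$L$-module that vanishes at the sinks, $m\mapsto(\ol em)_e$ is an inverse of
the map above. Thus the Blanchfield modules form the same category as the
$L$-modules that vanish at the sinks. Iterating $m=\sum_ee\ol em$ in such a
module gives
\begin{equation}\label{expand}
m=\sum_{|\gamma|=n}\gamma\ol\gamma m\qquad\text{for all }n\ge1 .
\end{equation}

\begin{prop}\label{bla}
The objects of $\Bla(P)$ are, up to isomorphism, the modules $L\otimes_RV$
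with $V\in\cF$.
\end{prop}

\begin{proof}
Let $V\in\cF$. Since $L$ is spanned by the products $\alpha\ol\beta$, the
module $L\otimes_RV$ is spanned by the elements $\alpha\otimes v$, with
$\alpha$ a path in $E$. It is therefore finitely generated over $P$. If $i$
is a sink, then $p_iP=kp_i$, so $p_i(L\otimes_RV)=1\otimes p_iV=0$. Hence
$L\otimes_RV\in\Bla(P)$.

Conversely, let $M\in\Bla(P)$, and let $W$ be a finite-dimensional subspace
that generates $M$ over $P$. Write $P_{\le l}$ for the span of the paths of
length at most $l$. Choose $l$ so that $\ol eW\subseteq P_{\le l}W$ for all
$e$. By \eqref{CK}, the space $V=P_{\le l}W$ is an $R$-submodule of $M$. It
lies in $\cF$, and the multiplication map $\pi\colon L\otimes_RV\to M$ is
surjective.

Let $z\in\ker\pi$. If $|\gamma|\ge|\alpha|$, then $\ol\gamma\alpha$ is zero
or a path in $\ol E$. So, for $n$ large, $\ol\gamma z\in1\otimes V$ for all
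$\gamma$ of length $n$. As $\pi$ is injective on $1\otimes V$, all these
elements $\ol\gamma z$ vanish. Then $z=0$ by \eqref{expand}, applied in
$L\otimes_RV$.
\end{proof}

Since $\cN\subseteq\cF$ are Serre subcategories of $\fp R$, the category
$\cF/\cN$ is a Serre subcategory of $\fp R/\cN$, with quotient $\fp R/\cF$.
Propositions \ref{loc} and \ref{bla} therefore show that $\Bla(P)$ is a Serre
subcategory of $\fp L$, and that extension of scalars gives equivalences
\begin{equation}\label{twoquot}
\cF/\cN\simeq\Bla(P),\qquad \fp L/\Bla(P)\simeq\fp Q .
\end{equation}
The exact sequences in $\Bla(P)$ are the usual ones, since exactness is the
same over $L$ and over $P$.

We write $K(\cA)$ for the connective $K$-theory spectrum of an essentially
small exact category $\cA$. We use the following theorems of Quillen
\cite[Theorems 2--5]{Quillen}; see also \cite[Chapter V]{Weibel}.
\begin{itemize}
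\item \emph{Additivity.} A short exact sequence $0\to G'\to G\to G''\to0$ of
exact functors gives a homotopy $K(G)\simeq K(G')+K(G'')$.
\item \emph{Resolution.} If every finitely presented $S$-module has a finite
resolution by finitely generated projective modules, then
$K(S)\simeq K(\fp S)$.
\item \emph{D\'evissage.} If all objects of an abelian category have finite
length, the inclusion of the semisimple objects induces an equivalence on
$K$-theory.
\item \emph{Localization.} A Serre subcategory $\cC$ of an abelian category
$\cA$ gives a cofibre sequence $K(\cC)\to K(\cA)\to K(\cA/\cC)$.
\end{itemize}

\begin{theor}[Ara and Brustenga]\label{main}
Let $k$ be a field and $E$ a finite quiver.
\begin{enumerate}
\item Let $\Upsilon$ be the set of those monomorphisms between finitely
generated projective left $P(\ol E)$-modules which have a finite-dimensional
cokernel with no nonzero projective submodule. Then
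$Q(E)=P(\ol E)\Upsilon^{-1}$.
\item For $i\ge1$, the natural map $K_i(L(E))\to K_i(Q(E))$ is split
injective, and
\[
K_i(Q(E))\cong K_i(L(E))\oplus\mathrm{Bla}_{i-1}(P(E)).
\]
\item In particular,
\begin{align*}
K_1(Q(E))\cong{}&\coker\bigl(1-N_E\colon(k^\times)^{E^0_+}\to(k^\times)^{E^0}\bigr)\\
&\oplus\ker\bigl(1-N_E\colon\Z^{E^0_+}\to\Z^{E^0}\bigr)
\oplus\mathrm{Bla}_0(P(E)).
\end{align*}
\end{enumerate}
\end{theor}

\begin{proof}
(1) By Lemma~\ref{noproj} we have $\Upsilon=\Upsilon_\cF$, so this is part of
Proposition~\ref{loc}.

(2) By Propositions \ref{quot} and \ref{loc}, the resolution theorem applies
to $L$ and to $Q$. Hence localization and \eqref{twoquot} give cofibre
sequences
\begin{gather}
K(\cN)\xrightarrow{\ j\ }K(\cF)\xrightarrow{\ t\ }K(\Bla(P)),\label{first}\\
K(\Bla(P))\xrightarrow{\ h\ }K(L)\longrightarrow K(Q).\label{second}
\end{gather}
Here $t$ is induced by $L\otimes_R-$, and $j$ and $h$ by the inclusions. We
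show that $h$ is null-homotopic.

The assignment $V\mapsto V_0$ is an exact functor $\cF\to\cN$, and it is the
identity on the semisimple objects of $\cN$. By d\'evissage, it induces a
left homotopy inverse of $j$. So \eqref{first} splits, and $t$ has a right
homotopy inverse $\tau$.

Next apply the exact functor $L\otimes_R-$ to \eqref{res}, for $V\in\cF$. By
Lemma~\ref{factor} we obtain an exact sequence
\[
0\longrightarrow L\otimes_AV\xrightarrow{\ u_V\ }L\otimes_AV
\longrightarrow L\otimes_RV\longrightarrow0 .
\]
This is a short exact sequence of exact functors $\cF\to\fp L$ whose first
two terms are equal. By additivity, the third term induces the zero map; that
is, $ht\simeq0$.

Therefore $h\simeq ht\tau\simeq0$, and \eqref{second} yields
\[
K(Q)\simeq K(L)\vee K(\Bla(P))[1],
\]
where $[1]$ denotes suspension and the first summand is included by the
natural map. Taking homotopy groups proves (2).

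(3) Combine the case $i=1$ of (2) with \eqref{K1L}.
\end{proof}

\end{document}
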